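# Recurrence without entropy: the quantitative theory for unipotent maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be $\mathrm{SL}_2(\mathbb R)$ or a simple linear Lie group of real rank at least two, let $\Gamma<G$ be a lattice, and let $T$ be translation on $\Gamma\backslash G$ by a non-trivial unipotent element. For non-increasing $\psi$ we prove that, for almost every $x$, the number of $n\le N$ with $\operatorname{dist}(T^nx,x)<\psi(n)$ equals the sum $\Phi(N)$ of the volumes of the corresponding balls, up to a power saving error. Near the critical rate the error is $O(\Phi^{1/2}(\log\Phi)^{3/2+\varepsilon})$, as for expanding maps, although $T$ has zero entropy and mixes only polynomially. We also prove that the divergence half of the Khintchine law for recurrence holds for almost every time map of *every* measure preserving smooth flow.

## 1. Introduction: background and motivation

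Let $T$ be a map of a metric space $X$ preserving a Borel probability measure $\mu$. Given $\psi:\mathbb N\to(0,\infty)$, put
$$R(x,N):=\#\{1\le n\le N:\operatorname{dist}(T^nx,x)<\psi(n)\},$$
and let $R(T,\psi)$ be the set of $x$ for which $R(x,N)\to\infty$.

For circle rotations these objects belong to Diophantine approximation, which offers three levels of precision: Dirichlet's theorem, Khintchine's zero-full law and Schmidt's asymptotic formula. The first level survives in complete generality. Boshernitzan [3] showed that on a $d$-dimensional manifold
$$\liminf_{n\to\infty} n^{1/d}\operatorname{dist}(T^nx,x)<\infty\quad\text{for $\mu$-almost all }x,$$
whatever $T$ is. The second level asks whether $\sum\psi(n)^d$ decides the measure of $R(T,\psi)$. The third asks whether
$$R(x,N)=\Phi(N)+O\big(\Phi(N)^{1/2}(\log\Phi(N))^{3/2+\varepsilon}\big)\tag{1}$$
almost everywhere, where $\Phi(N)$ is the sum of the measures of the balls of radii $\psi(1),\dots,\psi(N)$.

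Levesley, Li, Simmons and Velani [14] proposed (1) as the goal of the theory and proved it for piecewise linear expanding maps. Counting statements have since been obtained for non-linear expanding maps, self-conformal systems and hyperbolic automorphisms of the 2-torus [9, 11, 18]. As the survey [10] points out, all of these results rest on exponential mixing. Polynomial mixing is not a substitute, since the speed of recurrence can then depend on arithmetic [6].

We establish (1) for the basic examples of mixing maps of zero entropy: the horocycle map and unipotent translations in higher rank. There are two obstacles.

- The balls are far too small for mixing to see. For the horocycle map the critical balls at time $n$ have measure $1/n$, so pair correlations are needed to accuracy $n^{-2}$. Even smooth functions need not decorrelate faster than $n^{-1}$.
- The variance of $R(x,N)$ is a triple correlation, because the centre of the ball is the starting point.

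We avoid triple correlations by passing to the unipotent flow. At the scale that is critical for the map, the flow returns polynomially many times, and a pair correlation estimate suffices to count these returns. It remains to decide which of them occur near integer times. Moving $x$ along a diagonal orbit multiplies all its return times by a common factor, so this becomes a metric problem about dilates of a real sequence. Moving $x$ along the opposite unipotent orbit shows that the sequence has few rational resonances.

Varying the time step is useful far beyond homogeneous spaces. It upgrades Boshernitzan's theorem to a Khintchine theorem for every smooth flow.

## 2. The setup and statement of results

Let $G$ be a connected semisimple linear Lie group of dimension $d$, let $\Gamma<G$ be a lattice, and let $\mu$ be the invariant probability measure on $X=\Gamma\backslash G$. Fix a left-invariant Riemannian metric on $G$ and give $X$ the quotient metric. Let $B_r$ be the open ball of radius $r$ about $e\in G$, and let $V(r)$ be its Haar measure, normalised to agree locally with $\mu$. For small $r$ we have $V(r)\asymp r^d$ and $V'(r)\ll r^{d-1}$.

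Throughout, $\psi$ is non-increasing and tends to $0$, and
$$\Phi(N):=\sum_{n\le N}V(\psi(n)).$$
In error terms, $\log\Phi$ stands for $\log(\Phi+2)$. We begin with the horocycle map.

**Theorem 1.** *Let $\Gamma$ be a lattice in $\mathrm{SL}_2(\mathbb R)$ and let $Tx=x\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. If $\sum\psi(n)^3=\infty$, then $R(x,N)\sim\Phi(N)$ for almost all $x$. Moreover, there is $\delta'>0$ such that (1) holds for almost all $x$ whenever $\psi(n)\ll n^{-1/3+\delta'}$.*

This is a special case of our main result.

**Theorem 2.** *Let $G$ be $\mathrm{SL}_2(\mathbb R)$, or simple of real rank at least two. Let $\Gamma<G$ be any lattice, let $u\ne e$ be unipotent, and let $Tx=xu$. There is $\delta>0$ such that, for every $\psi$ and every $\varepsilon>0$,*
$$R(x,N)=\Phi(N)+O\Big(\big(\Phi(N)^{1/2}+\Delta(N)\big)(\log\Phi(N))^{3/2+\varepsilon}\Big)$$
*for almost all $x$, where $\Delta(N):=\sum_{n\le N}n^{-\delta}\psi(n)^d$.*

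Splitting the sum at $n=\Phi(N)$ gives $\Delta(N)\ll\Phi(N)^{1-\delta}$, so the error always saves a power. If $\psi(n)^d\ll n^{-1+\delta/2}$, then $\Delta$ is bounded and we obtain exactly (1).

**Corollary 1.** *In the setting of Theorem 2,*
$$\mu(R(T,\psi))=\begin{cases}0&\text{if }\sum\psi(n)^d<\infty,\\ 1&\text{if }\sum\psi(n)^d=\infty.\end{cases}$$

The divergence half is an instance of a universal law.

**Theorem 3.** *Let $(T_t)$ be the flow of a complete $C^1$ vector field on a Riemannian manifold of dimension $d$, and let $\mu$ be any invariant Borel probability measure. If $\sum\psi(n)^d=\infty$, then $\mu(R(T_\tau,\psi))=1$ for Lebesgue almost all $\tau>0$.*

On the circle this is the divergence part of Khintchine's theorem. Badly approximable rotations show that exceptional $\tau$ occur.

**Corollary 2.** *For every connected semisimple linear $G$, every lattice and every unipotent translation $T$, divergence of $\sum\psi(n)^d$ implies $\mu(R(T,\psi))=1$.*

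The proof of Theorem 2 uses three facts. The last two are justified in §4.1.

**[F1] Scaling.** By the Jacobson–Morozov theorem there is a homomorphism from $H=\mathrm{SL}_2(\mathbb R)$ to $G$, with finite kernel, taking $u_1$ to $u$. Here
$$u_t=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad v_s=\begin{pmatrix}1&0\\s&1\end{pmatrix},\qquad a_\lambda=\begin{pmatrix}\lambda^{1/2}&0\\0&\lambda^{-1/2}\end{pmatrix}.$$
We omit this homomorphism from the notation. We have $a_\lambda u_ta_\lambda^{-1}=u_{\lambda t}$. There is $m\ge1$ with $\|\mathrm{Ad}\,a_\lambda^{\pm1}\|\asymp\lambda^m$ for $\lambda\ge1$.

**[F2] Tame sets.** Let $\Gamma_x<G$ be the stabiliser of $x$, and let $\eta(x)$ be the smaller of $1$ and the distance from $e$ to $\Gamma_x\setminus\{e\}$. Call a compact set $E\subset X$ *tame* if, for every $\varepsilon>0$,
$$\eta(xa_\lambda)\gg_\varepsilon\lambda^{-\varepsilon}\qquad(x\in E,\ \lambda\ge1).$$
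Countably many tame sets cover almost all of $X$. If $X$ is compact, it is itself tame.

**[F3] Decay.** Put $\pi(h)f(z)=f(zh)$ and let $\Omega$ generate $\mathrm{SO}(2)<H$. There are $k\in\mathbb N$ and $\kappa$ with
$$\frac{d-2-1/m}{d-1}<\kappa<1$$
such that, for all $h\in H$ and all $f\in L^2(X)$ of mean zero with $\Omega^kf\in L^2(X)$,
$$|\langle f,\pi(h)f\rangle|\ll\|h\|^{-\kappa}\big(\|f\|_2+\|\Omega^kf\|_2\big)^2.$$

**Remark 1.** Work on unipotent maps has concerned fixed targets, such as cusp neighbourhoods [1] and sets invariant under a maximal compact subgroup [12, 13]. Khintchine laws in zero entropy are known for almost every member of certain families, such as rotations and interval exchanges [15]. We know of no earlier zero-full law or counting theorem for the recurrence of a mixing map of zero entropy. Unlike [14], we assume that $\psi$ is monotone. Theorem 2 holds whenever [F3] does. For the remaining groups we claim only Corollary 2.

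**Remark 2.** Several ingredients have classical origins. The shearing behind §4.2 goes back to Marcus [16], and the smoothing used there is Margulis' thickening argument, as in [5]. The passage from hitting to returning in §4.3 is in the spirit of Kac's lemma and of [8]. The Fourier argument in §4.4 is the usual one in the metric theory of dilated sequences [7]. The proof of Theorem 3 combines Boshernitzan's pigeonhole argument with the idea of ubiquity [2].

## 3. A mechanism for counting returns

We use the following form of the variance method [7, Lemma 1.5].

**Lemma 1.** *Let $g_j\ge0$ be random variables and let $0\le c_j\le b_j$. Suppose that for all $J_1<J_2$*
$$\mathbb E\Big(\sum_{j=J_1}^{J_2}(g_j-c_j)\Big)^2\ll\sum_{j=J_1}^{J_2}b_j.$$
*Put $B=\sum_{j\le J}b_j$. Then, for every $\varepsilon>0$, almost surely*
$$\sum_{j\le J}g_j=\sum_{j\le J}c_j+O\Big(B^{1/2}(\log (B+2))^{3/2+\varepsilon}+\max_{j\le J}c_j\Big).$$

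### 3.1 The proof of Theorem 2 modulo two estimates

Fix a tame set $E$. Implied constants may depend on $E$, but exponents such as $c$ and $C$ do not. All radii are at most a small $r_0=r_0(E)$.

**Smoothing.** For $p=(p_1,p_2)$ with $p_1\neq0$, put $b(p)=\left(\begin{smallmatrix}p_1&0\\p_2&1/p_1\end{smallmatrix}\right)$. In the coordinates $h=b(p)u_s$, Haar measure on $H$ is $dp_1\,dp_2\,ds$.

Given $r$ and $Q\ge2$, put $\rho=c_0r/Q$, where $c_0$ is a small constant. Let $\xi$ be a fixed even smooth probability density on $[-1,1]$, rescaled to $[-\rho,\rho]$, and set
$$\chi(b(p)u_s)=\xi(p_1-1)\,\xi(p_2)\,\xi(s).$$
Let $\varphi^0$ be the right convolution of $\mathbf 1_{B_r}$ with a standard mollifier on $G$ supported in $B_{r/2Q}$. The *$(r,Q)$-bump* is
$$\varphi(g)=\int_H\varphi^0(gh^{-1})\chi(h)\,dh.$$
Its derivatives of order $n$ are $O_n((Q/r)^n)$, and
$$\mathbf 1_{B_{r(1-1/Q)}}\le\varphi\le\mathbf 1_{B_{r(1+1/Q)}},\qquad\int\varphi=V(r).\tag{2}$$
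Define $f_y$ on $X$ by $f_y(yb)=\varphi(b)$ for $b\in B_{2r}$, and $f_y=0$ elsewhere.

An *$(N,Q)$-weight* is a smooth function $w:\mathbb R\to[0,1]$ supported in $[-N,N]$ with $|w'|\le Q/N$. Let $\nu$ be either counting measure on $\mathbb Z$ or Lebesgue measure, and put
$$Z(y,z)=\int w(t)f_y(zu_t)\,d\nu(t).$$
Thus $Z(y,z)$ counts visits to a ball centred at $y$, and $Z(x,x)$ counts returns. Set
$$\sigma_*=\min\Big\{\frac1{d-1},\ \frac{\kappa}{d-2-1/m+\kappa}\Big\}.$$
By [F3], $1/d<\sigma_*\le1/2$. Call $\sigma>0$ *admissible* for Lebesgue measure if $\sigma<\sigma_*$, and for counting measure if $\sigma<1/d$.

**Proposition 1.** *Let $\sigma$ be admissible for $\nu$. There is $c>0$ such that, if $N^{-\sigma}\le r\le r_0$ and the parameters $Q$ of the bump and the weight are at most $N^c$, then*
$$\int_E\Big|Z(x,x)-V(r)\int w\,d\nu\Big|\,d\mu(x)\ll N^{1-c}V(r).$$

**Blocks.** Fix $1/d<\sigma_0<\sigma<\sigma_*$. We may assume that $\psi(n)\ge\psi_0(n):=n^{-\sigma_0}$. Indeed, replacing $\psi$ by $\max(\psi,\psi_0)$ changes $\Phi$ and $\Delta$ by $O(1)$. It changes $R(x,N)$ by at most the counting function of $\psi_0$, and this is bounded by the theorem applied to $\psi_0$.

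Let $A$ be a large integer, depending only on $(G,\Gamma,u)$, and put $\delta=1/A$ and $N_j=j^A$. Take a smooth $\omega_0\ge0$ supported in $[-1,1]$ whose integer translates sum to $1$. Put $w_j(t)=\omega_0(t^{1/A}-j)$ for $t>0$ and $w_j(t)=0$ otherwise. Then $w_j$ is supported in $[N_{j-1},N_{j+1}]$, and
$$\int w_j\,dt\asymp N_j/j,\qquad t^nw_j^{(n)}(t)\ll_n j^n.$$
Let $(r_j)$ be either of the sequences
$$r_j^+=\frac{\psi(N_{j-1})}{1-1/j},\qquad r_j^-=\frac{\psi(N_{j+1})}{1+1/j}.$$
Note that $r_j\ll r_i$ for $i\le j$, and that $r_j\ge N_j^{-\sigma}$ for large $j$. Finitely many blocks affect $R(x,N)$ by $O(1)$, so we consider only large $j$.

Let $\varphi_j$ be the $(r_j,j)$-bump. Let $Z_j(x)$ and $\overline Z_j(x)$ denote $Z(x,x)$ formed with $\varphi_j$ and $w_j$, using counting measure and Lebesgue measure respectively. Put $\Phi_j=V(r_j)\int w_j\,dt$. A superscript $\pm$ records the choice of radii.

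Call $j$ *small* if $r_j<N_{j+1}^{-1/(d+1)}$, and write $\sum'$ for a sum over small indices. Fix a smooth probability density $\varpi$ that is positive precisely on $(1/2,2)$, and put $x_\lambda=xa_\lambda^{-1}$.

**Proposition 2.** *For almost every $x\in E$ there is $j_0$ such that, for $j_0\le J_1\le J_2$,*
$$\int\Big|{\sum_{J_1\le j\le J_2}}'\big(Z_j(x_\lambda)-\Phi_j\big)\Big|^2\varpi(\lambda)\,d\lambda\ \ll\ {\sum_{J_1\le j\le J_2}}'\Phi_j+{\sum_{J_1\le i\le j\le J_2}}'j^{-10}\Phi_i\Phi_j.$$

*Proof of Theorem 2.* Put $S_J=\sum_{j\le J}\Phi_j$ and $\Delta_J=\sum_{j\le J}\Phi_j/j$. Clearly $S_j\le j\Delta_j$. Considering the indices $i\in[j/2,j]$ gives $\Phi_j\ll\Delta_j$.

If $j$ is not small, Proposition 1 for counting measure gives $\int_E|Z_j-\Phi_j|\,d\mu\ll j^{-40}\Phi_j$, provided $A$ is large. By Borel–Cantelli, such blocks contribute $O(\Delta_J+1)$ to $\sum_{j\le J}(Z_j-\Phi_j)$ almost everywhere.

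For the small blocks, fix $x$ as in Proposition 2. Apply Lemma 1 in the variable $\lambda$, with
$$g_j=Z_j(x_\lambda),\qquad c_j=\Phi_j,\qquad b_j=\Phi_j+j^{-10}\Phi_jS_j.$$
Here $\sum_{j\le J}b_j\ll S_J+\Delta_J^2$. The resulting estimate holds at $x_\lambda$ for almost all $(x,\lambda)$. By [F2], Fubini's theorem and the invariance of $\mu$, it holds almost everywhere on $X$. Hence, almost everywhere,
$$\sum_{j\le J}Z_j=S_J+O\big((1+S_J^{1/2}+\Delta_J)(\log S_J)^{3/2+\varepsilon}\big).\tag{3}$$

Now let $N_J\le N<N_{J+1}$. By (2),
$$\sum_{j\le J-1}Z_j^-(x)-O(1)\le R(x,N)\le\sum_{j\le J+1}Z_j^+(x)+O(1).$$
Write $V_j=V(\psi(N_j))$. Monotonicity of $\psi$ gives
$$\Delta^\pm_{J+1}\ll1+\sum_{j\le J}j^{A-2}V_j\ll1+\Delta(N).$$
Moreover,
$$\Big|\Phi_j^\pm-\sum_nw_j(n)V(\psi(n))\Big|\ll j^{A-1}(V_{j-1}-V_{j+1})+j^{A-2}V_{j-1}.$$
Sum this by parts, and use $\Phi_j^\pm\ll\Delta^\pm_j$ for the last few blocks. We obtain $S^\pm_{J\pm1}=\Phi(N)+O(1+\Delta(N))$. The theorem now follows from (3). ∎

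### 3.2 The proof of Theorem 3

Suppose the theorem fails. A point with only finitely many solutions is not periodic. So, after multiplying $\psi$ by a small constant, there is a compact set $F$ of pairs $(x,\tau)$, of positive product measure $|F|$, on which
$$\operatorname{dist}(T_{n\tau}x,x)\ge\psi(n)\quad\text{for all }n\ge1.$$
Let $\mathcal K$ and $[\tau_0,\tau_1]$ be the projection of $F$ to the manifold and an interval containing its projection to the line. The vector field does not vanish on $\mathcal K$. We work in a compact neighbourhood of $\mathcal K$, and assume that $\psi(1)$ is small.

For large constants $C_0$ and $K$, put
$$r_i=2^{-i},\quad N_i=\#\{n:\psi(n)\ge C_0r_i\},\quad\varepsilon_i=\min(1,N_ir_i^d),\quad\rho_i=Kr_i/\varepsilon_i.$$
Divergence of $\sum\psi(n)^d$ gives $\sum\varepsilon_i=\infty$. We keep only the large $i$ with $\varepsilon_i\ge i^{-2}$. The sum still diverges, and now $\rho_i\to0$.

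*Step 1: a Dirichlet statement.* Let $F_i$ be the set of $(x,\tau)\in F$ for which there are $1\le n\le N_i$ and $t\in\mathbb R$ with
$$|t-n\tau|\le\rho_i,\qquad\operatorname{dist}(T_tx,x)\le Cr_i.\tag{4}$$
Here $C$ depends only on the local Lipschitz constant of the flow. We claim that $|F_i|\ge|F|/2$.

Cover the neighbourhood of $\mathcal K$ by $O(r_i^{-d})$ balls $P$ of radius $r_i$, and put $P^*=T_{[0,\rho_i]}P$. Fix $\tau$. The points of $P^*$ that do not return to $P^*$ within $N_i$ steps of $T_\tau$ form a set of measure at most $1/N_i$. A point that does return satisfies (4): if $x=T_sp$ and $T_{n\tau}x=T_{s'}p'$, take $t=n\tau+s-s'$.

Each $x\in\mathcal K$ belongs to $\gg\rho_i/r_i$ of the sets $P^*$, because the arc $T_{[-\rho_i,0]}x$ has diameter $\gg\rho_i$. So the set of $x\in\mathcal K$ for which (4) has no solution has measure
$$\ll\frac{r_i}{\rho_i}\cdot\frac{r_i^{-d}}{N_i}\le\frac1K.$$
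The claim follows if $K$ is large.

*Step 2: counting gaps.* Fix $x$, and write $F^x$ and $F_i^x$ for the fibres. Call the components of $(\tau_0-1,\tau_1+1)\setminus F^x$ *gaps*.

Let $\tau\in F_i^x$, with $n$ and $t$ as in (4). Then $\psi(n)\ge C_0r_i$. If $C_0$ is large and $c$ is small, every $\tau'$ with $|\tau'-t/n|\le c\psi(n)/n$ satisfies $\operatorname{dist}(T_{n\tau'}x,x)<\psi(n)$. So $\tau$ lies within $\rho_i/n$ of a gap $I$ with $|I|\ge c\psi(n)/n$.

Let $n_I$ be the least $n$ with $c\psi(n)/n\le|I|$. We have shown that
$$|F_i^x|\le\sum_{I:\,n_I\le N_i}2\rho_i/n_I.$$
Since $\varepsilon_i\rho_i=Kr_i$, and $N_i\ge n_I$ means $C_0r_i\le\psi(n_I)$, it follows that
$$\sum_i\varepsilon_i|F_i^x|\ll\sum_I\frac1{n_I}\sum_{i:\,N_i\ge n_I}r_i\ll\sum_I\frac{\psi(n_I)}{n_I}\ll\sum_I|I|\ll1.$$
Integrating in $x$ and using Step 1 gives $\sum\varepsilon_i<\infty$, a contradiction. ∎

*Proof of Corollary 2.* Choose $\tau$ for which Theorem 3 holds for the flow $x\mapsto xu_t$ and all the functions $\psi/k$, $k\in\mathbb N$. The map $x\mapsto xa_\tau$ is Lipschitz, preserves $\mu$, and conjugates translation by $u_\tau$ to translation by $u_1$. ∎

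## 4. Completing the proof of Theorem 2: the two estimates

### 4.1 Preliminaries

*Proof of* [F2]. The function $\log\eta(xa_2)-\log\eta(x)$ is bounded. By Birkhoff's theorem, $n^{-1}\log\eta(xa_{2^n})$ converges almost everywhere. By Poincaré recurrence the limit is $0$. Now apply Egorov's theorem. ∎

*Proof of* [F3]. If $G=\mathrm{SL}_2(\mathbb R)$, then $d=3$ and $m=1$, so any $\kappa\in(0,1)$ is allowed. The bound for some $\kappa>0$ is Ratner's mixing theorem [19].

In higher rank, choose a maximal compact subgroup $K$ containing the image of $\mathrm{SO}(2)$, and a compatible positive chamber whose closure contains $a_\lambda$ for $\lambda\ge1$. Oh's theorem [17, Theorem 1.1] bounds the $K$-finite matrix coefficients of a representation without invariant vectors by $O_\varepsilon(\alpha(a)^{-1/2+\varepsilon})$ on this chamber, where $\alpha$ is the highest root. Since $\alpha(a_\lambda)\ge\lambda$, these coefficients restrict to functions in $L^{2+\varepsilon}(H)$.

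By [4, Theorems 1 and 2], the action of $H$ on the functions of mean zero is therefore tempered, and the coefficients of unit $\mathrm{SO}(2)$-eigenvectors are uniformly $O_\varepsilon(\|h\|^{-1+\varepsilon})$. Expanding $f$ in eigenvectors gives the bound for every $\kappa<1$. ∎

**Lemma 2.** *Let $x\in E$, $r\le r_0$, $b,b'\in B_r$ and $|t|\le r^{-1/(4m)}$. If $xbu_t=xb'$, then $bu_t=b'$. In particular, $|t|\ll r$.*

*Proof.* Put $\gamma=bu_tb'^{-1}\in\Gamma_x$ and $\lambda=r^{-1/(2m)}$. By [F1], the element $a_\lambda^{-1}\gamma a_\lambda\in\Gamma_{xa_\lambda}$ lies within $O(r^{1/(4m)})$ of $e$. This is less than $\eta(xa_\lambda)$, so $\gamma=e$. ∎

For $y\in E$, define $f^0$ from $\varphi^0$ as $f_y$ was defined from $\varphi$. Put
$$\mathcal C(h)=\int f^0(z)f^0(zh)\,d\mu(z)\ge0,$$
$$\mathcal B(D)=\{h\in H:|h_{12}|\le D,\ |h_{21}|\le r,\ \tfrac12\le h_{22}\le2\}.$$

**Lemma 3.** *For every $\varepsilon>0$ we have $\int_{\mathcal B(D)}\mathcal C(h)\,dh\ll_\varepsilon r^{d+3-\varepsilon}(1+Dr^{1/m})$.*

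*Proof.* Put $\lambda=r^{-1/m}$. Every $h\in\mathcal B(D)$ factors as
$$h=u_{h_{12}/h_{22}}\begin{pmatrix}1/h_{22}&0\\h_{21}&h_{22}\end{pmatrix}.$$
Since $\lambda r\le1$, the set $\mathcal B(D)$ is covered by $O(1+D/\lambda)$ sets $u_{n\lambda}a_\lambda\mathcal K a_\lambda^{-1}$, where $\mathcal K\subset H$ is a fixed compact set.

Fix $z$ and one of these sets. Suppose it contains $h_0$ and $h$ with $zh_0=yb_0$ and $zh=yb$, where $b_0,b\in B_{2r}$. Then $\gamma=b_0h_0^{-1}hb^{-1}\in\Gamma_y$, and by [F1] the element $a_\lambda^{-1}\gamma a_\lambda$ lies in a fixed compact subset of $G$.

With $h_0$ fixed, there are thus $O(\eta(ya_\lambda)^{-d})=O(r^{-\varepsilon})$ choices of $\gamma$. Each confines $h$ to a subset of $H$ of measure $O(r^3)$. Hence
$$\int_{\mathcal B(D)}f^0(zh)\,dh\ll r^{3-\varepsilon}(1+D/\lambda).$$
Multiply by $f^0(z)$ and integrate over $z$. ∎

### 4.2 Visits to a fixed ball on average

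**Lemma 4.** *Let $\sigma$ be admissible for $\nu$. There is $c>0$ such that, if $y\in E$, $N^{-\sigma}\le r\le r_0$ and the parameters $Q$ are at most $N^c$, then*
$$\int\Big|Z(y,z)-V(r)\int w\,d\nu\Big|^2d\mu(z)\ll N^{-c}\big(NV(r)\big)^2.$$

*Proof.* Write $V=V(r)$, and let $Q$ be the larger of the two parameters. Put $\theta=1$ for counting measure and $\theta=r$ for Lebesgue measure. By admissibility, $\theta/(NV)$ is at most a fixed negative power of $N$.

*Step 1: dyadic decomposition.* The variance equals $N\int W(t)(\mathcal I(t)-V^2)\,d\nu(t)$, where
$$\mathcal I(t)=\int f_y(z)f_y(zu_t)\,d\mu(z),\qquad W(t)=\frac1N\int w(s)w(s+t)\,d\nu(s).$$
By symmetry we may consider $t\ge0$. By Lemma 2, bounded $t$ contribute at most $O(\theta V)$ to the integral. Split the rest of $W$ smoothly into pieces $W_D\ge0$ supported in $[D,4D]$, for dyadic $1\le D\ll N$. They satisfy $W_D\ll1$ and $W_D'\ll Q/D$.

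*Step 2: an exact formula.* From the definition of $\varphi$,
$$\int W_D(t)\,\mathcal I(t)\,d\nu(t)=\int_HF(h)\,\mathcal C(h)\,dh,$$
where $F$ is the density of $h=h_1u_th_2^{-1}$ when $h_1,h_2$ have density $\chi$ and $t$ is distributed according to $W_D\,d\nu$. Thus
$$F(h)=\iint W_D(t)\,\chi(hh_2u_{-t})\,\chi(h_2)\,dh_2\,d\nu(t).$$
Write $\beta=h_{12}$, $h_2=b(p)u_s$ and $q=hp$. Then $hb(p)=b(q)u_{\beta/(p_1q_1)}$. Changing variable from $p_2$ to $q_1$ gives
$$F(h)=\frac1\beta\iint\xi(p_1-1)\,\xi(q_1-1)\,\xi\Big(\frac{q_1-h_{11}p_1}\beta\Big)\,\xi\Big(\frac{h_{22}q_1-p_1}\beta\Big)\,\Theta\Big(\frac\beta{p_1q_1}\Big)\,dp_1\,dq_1,\tag{5}$$
where $\Theta(\tau)=\int W_D(t)(\xi*\xi)(\tau-t)\,d\nu(t)$.

Every element of the support of $F$ has the form
$$b(q)u_\tau b(p)^{-1}=\begin{pmatrix}q_1/p_1-p_2q_1\tau&p_1q_1\tau\\ q_2/p_1-p_2(q_2\tau+1/q_1)&p_1(q_2\tau+1/q_1)\end{pmatrix},\tag{6}$$
with $p,q=(1,0)+O(\rho)$ and $\tau\asymp D$.

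*Step 3: the range $D\le1/r$.* Since $\Theta\ll\theta/\rho$, formula (5) gives $F\ll Q^3\theta/(Dr^3)$. By (6), $F$ is supported in $\mathcal B(O(D))$ if $c_0$ is small. So Lemma 3 gives
$$\int F\mathcal C\ll Q^3N^\varepsilon\theta V.$$

*Step 4: the range $D>1/r$.* Put $L=Dr$. Let $\overline F$ and $\overline\Theta$ be the functions $F$ and $\Theta$ formed with Lebesgue measure.

A sum over the integers differs from the corresponding integral by at most the total variation. Hence $\Theta-\overline\Theta$ has a primitive that is $O(Q)$. Each factor $\xi$ in (5) has total variation $O(1/\rho)$ in $q_1$. So one integration by parts in $q_1$ gives
$$|F-\overline F|\ll\frac{Q^C}{Dr^2}\cdot\frac1L.\tag{7}$$
Formula (5) also shows that $\overline F$, as a function of $(h_{11}/L,\,h_{22}/L,\,\beta/D)$, has size and gradient $O(Q^C/(Dr^2))$.

We now renormalise. Put $a=a_{1/r}$ and
$$\Psi(h)=\overline F(aha^{-1}),\qquad\mathcal C'(h)=\mathcal C(aha^{-1})=\langle g,\pi(h)g\rangle,\qquad g=\pi(a^{-1})f^0.$$
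This conjugation leaves the diagonal entries unchanged and replaces $\beta\asymp D$ by an entry of size $L$. By (6), the conjugates of $F$ and $\overline F$ are supported in a shell $\mathcal S=\{\|h\|\asymp L\}$, which has measure $O(L^2)$.

If $k,k'$ lie within $\vartheta$ of $e$, the entries of $khk'$ and $h$ differ by $O(\vartheta L)$. Therefore
$$|\Psi(khk')-\Psi(h)|\ll\vartheta\,Q^C/(Dr^2).\tag{8}$$

Choose a symmetric neighbourhood $\mathcal O$ of $e\in H$, independent of $r$, with $a\mathcal O^2a^{-1}\subset\mathcal B(1/r)$. By Lemma 3,
$$\|\pi(\mathbf 1_{\mathcal O})g\|_2^2\ll N^\varepsilon r^{d+2+1/m}.$$
Let $\omega$ be a symmetric mollifier on $H$ at a small scale $\vartheta$. Since $g\ge0$, the Sobolev norm of $\pi(\omega)g$ appearing in [F3] is $O(\vartheta^{-C}\|\pi(\mathbf 1_{\mathcal O})g\|_2)$. So for $\|h\|\asymp L$,
$$(\omega*\mathcal C'*\omega)(h)=V^2\big(1+O(\vartheta^{-C}\mathcal E)\big),\qquad\mathcal E:=N^\varepsilon r^{-(d-2-1/m)}L^{-\kappa}.\tag{9}$$
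Taking $\vartheta$ constant and using $\mathcal C'\ge0$, we get $\int_{\mathcal S}\mathcal C'\ll L^2V^2(1+\mathcal E)$. The same holds for a slightly larger shell.

Use (7) to replace $F$ by $\overline F$, then (8) to replace $\Psi$ by $\omega*\Psi*\omega$, and finally apply (9). Since $L^2/(Dr^2)=D$ and $\int\overline F=\int W_D\,d\nu+O(Q)$, we obtain
$$\int W_D(t)\big(\mathcal I(t)-V^2\big)\,d\nu(t)\ll Q^CDV^2\big(\vartheta+L^{-1}+\vartheta^{-C}\mathcal E\big).$$

*Step 5: summation.* Summing over $D$ and using $\kappa<1$, the variance divided by $(NV)^2$ is
$$\ll Q^CN^{2\varepsilon}\Big(\frac\theta{NV}+\vartheta+\frac1{Nr}+\vartheta^{-C}r^{-(d-2-1/m+\kappa)}N^{-\kappa}\Big).$$
Since $\sigma<\sigma_*$, both $1/(Nr)$ and $r^{-(d-2-1/m+\kappa)}N^{-\kappa}$ are at most a fixed negative power of $N$. Take $\vartheta$ to be a small negative power of $N$, and then take $\varepsilon$ and $c$ small. ∎

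### 4.3 Returns on average: the proof of Proposition 1

Put $\vartheta=N^{-c_1}$, with $c_1>0$ small. Cover $E$ by $O((\vartheta r)^{-d})$ balls $U_y=yB_{\vartheta r}$ with $y\in E$, and fix one of them.

Let $Z^*(y,z)$ be formed with the $(4r,2)$-bump and a $(4N,O(1))$-weight equal to $1$ on $[-2N,2N]$. Write $M=V(r)\int w\,d\nu$.

Suppose that $x=zu_\tau\in U_y$, where $\tau\in[0,\vartheta N]$ lies in the support of $\nu$. Then
$$Z(x,x)=\int w(t-\tau)f_x(zu_t)\,d\nu(t).$$
We have $|w(t-\tau)-w(t)|\le Q\vartheta$ and $|f_x-f_y|\ll Q\vartheta$, and both $f_x$ and $f_y$ are supported in $yB_{2r}$. Hence
$$|Z(x,x)-M|\le\Xi(z):=|Z(y,z)-M|+CQ\vartheta\,Z^*(y,z).$$
By Lemma 4, $\|\Xi\|_2\ll(N^{-c/2}+Q\vartheta)NV(r)$.

By invariance of $\mu$, for each such $\tau$,
$$\int_{U_y}|Z(x,x)-M|\,d\mu(x)\le\int\mathbf 1_{U_y}(zu_\tau)\,\Xi(z)\,d\mu(z).$$
Average this over $\tau\in[0,\vartheta N]$ with respect to $\nu$.

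If $c_1$ is small, Lemma 4 applies at time $\asymp\vartheta N$ and radius $2\vartheta r$, with a slightly larger admissible exponent. It shows that the average of $\mathbf 1_{U_y}(zu_\tau)$ has $L^2$ norm $O((\vartheta r)^d)$. By Cauchy–Schwarz,
$$\int_{U_y}|Z(x,x)-M|\,d\mu(x)\ll(\vartheta r)^d\,(N^{-c/2}+Q\vartheta)\,NV(r).$$
Summing over $y$ proves the proposition, with exponent $\min(c,c_1)/2$. ∎

### 4.4 Pairs of returns on average: the proof of Proposition 2

Let $\mathfrak q$ be an $\mathrm{Ad}(a_\lambda)$-invariant complement, in the Lie algebra of $G$, to the generator of $(u_t)$. Then $(\zeta,s)\mapsto e^\zeta u_s$ gives coordinates near $e$.

Call $t>0$ a *return time of size $r$* for $x$ if $xu_t=xe^\zeta$ for some $\zeta\in\mathfrak q$ with $|\zeta|\le r$. For $x\in E$ and small $r$, the vector $\zeta$ is unique. By Lemma 2, distinct return times are at least $1$ apart.

Fix large constants $C_1$ and $C_2$, with $C_2$ large in terms of $C_1$.

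- Let $\mathcal R_j(x)$ be the set of return times of size $C_1r_j$ in $[N_j/4,4N_j]$.
- Let $K_j(x)$ be the number of return times of size $C_2r_j$ in $(0,8N_j]$.

**Step 1: the number of returns of the flow.** Around each time counted by $K_j$, the orbit spends time $\gg r_j$ in $xB_{O(r_j)}$. So Proposition 1 for Lebesgue measure gives $\int_EK_j\,d\mu\ll N_jr_j^{d-1}$. By Borel–Cantelli, for almost all $x\in E$ and all large $j$,
$$K_j(x)\le j^2N_jr_j^{d-1},\qquad\text{and hence}\qquad r_jK_j(x)\ll j^3\Phi_j.\tag{10}$$

The set $\{x_\lambda:x\in E,\ 1/2\le\lambda\le2\}$ is tame. Applying Proposition 1 to it, with $A$ large, and using Borel–Cantelli again, we get for almost all $x\in E$ and all large $j$
$$\int|\overline Z_j(x_\lambda)-\Phi_j|\,\varpi(\lambda)\,d\lambda\le j^{-25}\Phi_j.\tag{11}$$

**Step 2: resonances are rare.** For $i\le j$, let $P_{ij}(x)$ be the number of $(t,t',k,l)\in\mathcal R_i(x)\times\mathcal R_j(x)\times\mathbb N^2$ with
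$$k\ne l,\qquad k\le j^2/r_i,\qquad l\le j^2/r_j,\qquad|kt-lt'|\le j^2.$$
Let $E_{ij}$ be the set of $x\in E$ that satisfy the first inequality in (10) at both $i$ and $j$. We claim that
$$r_ir_j\int_{E_{ij}}P_{ij}\,d\mu\ll\frac{j^{11}\Phi_i\Phi_j}{N_jr_j^2}.\tag{12}$$

Put $\ell=r_j/N_j$. By invariance of $\mu$,
$$\int_{E_{ij}}P_{ij}\,d\mu=\int_X\frac1\ell\int_0^\ell(\mathbf 1_{E_{ij}}P_{ij})(zv_s)\,ds\,d\mu(z).$$
If the inner integral is non-zero, the segment contains a point $x\in E_{ij}$. It therefore suffices to bound $\int_{-\ell}^{\ell}(\mathbf 1_EP_{ij})(xv_s)\,ds$ for $x\in E_{ij}$.

We use the identity
$$v_{-s}\,u_{t/(1+st)}=u_t\begin{pmatrix}1+st&0\\-s&(1+st)^{-1}\end{pmatrix}.$$
If $|s|\le\ell$ and $t\in\mathcal R_i(xv_s)$, the last matrix lies within $O(r_i)$ of $e$. Hence $xu_{t/(1+st)}\in xB_{O(r_i)}$. So there is a return time $\tau$ of $x$, counted by $K_i(x)$, with
$$t=\frac\tau{1-s\tau}+O(r_i).$$
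Distinct $t$ give distinct $\tau$, because return times are $1$-separated. The same argument applies to $t'\in\mathcal R_j(xv_s)$ and gives a time $\tau'$ counted by $K_j(x)$.

Since $kr_i\le j^2$ and $lr_j\le j^2$, the inequality $|kt-lt'|\le j^2$ implies
$$\Big|\frac{k\tau}{1-s\tau}-\frac{l\tau'}{1-s\tau'}\Big|\ll j^2.$$
Multiplying by $(1-s\tau)(1-s\tau')/(\tau\tau')$ gives
$$\Big|\frac k{\tau'}-\frac l\tau-(k-l)s\Big|\ll\frac{j^2}{N_iN_j}.$$
For fixed $(\tau,\tau',k,l)$, this confines $s$ to a set of measure $O\big(j^2/(N_iN_j|k-l|)\big)$.

The resonance also forces $l\ll j^2N_i/(N_jr_i)$. For each $l$, the sum of $1/|k-l|$ over $k$ is $O(\log(j^2/r_i))=O(j)$. Altogether,
$$\frac1\ell\int_{-\ell}^\ell(\mathbf 1_EP_{ij})(xv_s)\,ds\ll\frac{j^5K_i(x)K_j(x)}{N_jr_ir_j}.$$
Now (12) follows from (10) and $r_j\ll r_i$.

We have $N_jr_j^2\ge N_j^{1-2\sigma}$ and $\sigma<1/2$. So if $A$ is large, Markov's inequality and Borel–Cantelli show that for almost all $x\in E$ there is $j_0$ with
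$$r_ir_jP_{ij}(x)\le j^{-10}\Phi_i\Phi_j\qquad(j_0\le i\le j).\tag{13}$$
From now on, fix $x$ and a large $j_0$ for which (10), (11) and (13) hold.

**Step 3: Poisson summation.** If $xu_t=xe^\zeta$, then by [F1]
$$x_\lambda u_{\lambda t}=x_\lambda\exp(\mathrm{Ad}(a_\lambda)\zeta).$$
So the return times of $x_\lambda$ are the dilates of those of $x$, with comparable sizes. For $t\in\mathcal R_j(x)$ and $1/2\le\lambda\le2$, define
$$G_{j,t,\lambda}(s)=w_j(s+\lambda t)\,\varphi_j\big(\exp(\mathrm{Ad}(a_\lambda)\zeta)\,u_s\big).$$
This function takes values in $[0,1]$ and is supported where $|s|\ll r_j$. Writing $e(s)=e^{2\pi is}$, put
$$c_{j,t,k}(\lambda)=\int G_{j,t,\lambda}(s)\,e(-ks)\,ds.$$
Then
$$Z_j(x_\lambda)=\sum_{t\in\mathcal R_j(x)}\sum_{n\in\mathbb Z}G_{j,t,\lambda}(n-\lambda t),\qquad\overline Z_j(x_\lambda)=\sum_{t\in\mathcal R_j(x)}c_{j,t,0}(\lambda).$$
By Poisson summation,
$$Z_j(x_\lambda)-\overline Z_j(x_\lambda)=\sum_{t\in\mathcal R_j(x)}\sum_{k\ne0}c_{j,t,k}(\lambda)\,e(-k\lambda t).\tag{14}$$
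Each derivative of $G_{j,t,\lambda}$ costs $O(j)$ in $\lambda$ and $O(j/r_j)$ in $s$. So for all $n$ and $M$,
$$|\partial_\lambda^nc_{j,t,k}|\ll_{n,M}j^n\,r_j\,(1+|k|r_j/j)^{-M}.\tag{15}$$

By (10), $\overline Z_j(x_\lambda)\ll j^3\Phi_j$. With (11), this gives $\int|\overline Z_j(x_\lambda)-\Phi_j|^2\varpi\,d\lambda\ll j^{-22}\Phi_j^2$. By Minkowski's inequality, the terms $\overline Z_j-\Phi_j$ contribute an amount acceptable for Proposition 2. It remains to bound the mean square of the sum of (14) over small $j$.

**Step 4: the variance.** Expanding the square produces, for small indices $i\le j$, the integrals
$$\int c_{i,t,k}(\lambda)\,\overline{c_{j,t',l}(\lambda)}\;e\big(-\lambda(kt-lt')\big)\,\varpi(\lambda)\,d\lambda.$$
We divide these into three classes.

*(a) Terms with $|k|>j^2/r_i$, or $|l|>j^2/r_j$, or $|kt-lt'|>j^2$.* Use (15), integrating by parts repeatedly in $\lambda$ in the last case. For any $M$, these terms total $O_M(j^{-M}K_iK_j)$. By (10) this is $O(j^{-10}\Phi_i\Phi_j)$ when $M$ is large in terms of $A$.

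In all remaining terms, $k$ and $l$ have the same sign.

*(b) Remaining terms with $k\ne l$.* There are $2P_{ij}(x)$ of these, and each is $O(r_ir_j)$. By (13), they total $O(j^{-10}\Phi_i\Phi_j)$.

*(c) Remaining terms with $k=l$.* Here $|t-t'|\le j^2$, so $N_i\asymp N_j$. As $i$ and $j$ are small indices, both returns have size $O(N_j^{-1/(d+1)})$. If $A>8m(d+1)$, Lemma 2 forces $t=t'$.

The supports of the weights show that the product $c_{i,t,k}\overline{c_{j,t,k}}$ vanishes unless $|i-j|\le2$. Each $G_{j,t,\lambda}$ has values in $[0,1]$ and support of length less than $1$. So by Bessel's inequality,
$$\sum_k|c_{j,t,k}|^2\le\int G_{j,t,\lambda}^2\,ds\le c_{j,t,0}.$$
By Cauchy–Schwarz and (11), the terms in this class, summed over $i$ and $j$, total
$$\ll{\sum_j}'\int\overline Z_j(x_\lambda)\,\varpi(\lambda)\,d\lambda\ll{\sum_j}'\Phi_j.$$

Adding the three classes proves Proposition 2, and with it Theorem 2. ∎
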